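\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\flo}[1]{\left\lfloor #1/2\right\rfloor}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\oU}{\overline{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

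\title[Higher Lorentzian Polynomials in Arbitrary Codimension]{Higher Lorentzian Polynomials, Wronskians, and the Hodge-Riemann Relations in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macias Marques, McDaniel, Seceleanu and Watanabe proved that three conditions on a real binary form are equivalent: it is a limit of strictly $i$-Lorentzian forms, its Toeplitz matrix is totally nonnegative, and its Artinian Gorenstein algebra satisfies the mixed Hodge-Riemann relations up to degree $i$ on the positive orthant. We determine what becomes of this theorem in $n$ variables. The Hodge-Riemann relations always imply that the form is a limit of strictly $i$-Lorentzian forms. The converse holds if $n\leq 2$ or if the annihilator of the form has initial degree at least $i$, and for $n\geq3$ it fails for every smaller initial degree. Total nonnegativity is replaced by nonnegativity of the coefficients of certain Wronskian determinants, which characterizes the Hodge-Riemann relations for all $n$ and $i$. We also show that if the relations hold in all degrees, then the successive products of the higher Hessian determinants are, up to sign, Lorentzian polynomials.
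\end{abstract}

\maketitle

\section{Introduction}

The Lorentzian polynomials of Br\"and\'en and Huh \cite{BH} can be described in three ways: as limits of strictly Lorentzian polynomials, by explicit conditions on their coefficients, and by the Hodge-Riemann relations in degrees at most one. Macias Marques, McDaniel, Seceleanu and Watanabe \cite{MMSW} found three such descriptions for the relations up to an arbitrary degree $i$, provided that there are only two variables. Their explicit condition is the total nonnegativity of a Toeplitz matrix; see \cite{Cor} for a correction to the proof. They asked for a characterization in more than two variables. In this paper we treat all three descriptions in any number of variables.

Let $R=\R[x_1,\ldots,x_n]$ act on $Q=\R[X_1,\ldots,X_n]$ by partial differentiation. A nonzero form $F\in Q_d$ is the Macaulay dual generator of the oriented Artinian Gorenstein (AG) algebra $A_F=R/\Ann(F)$. We write $s(F)$ for the least degree of a nonzero element of $\Ann(F)$, and $r_j=\dim R_j$. The standard open and closed cones of linear forms are
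$$U=\Bigl\{\sum c_kx_k \ \Big| \ c\in\R^n_{>0}\Bigr\},\qquad \oU=\Bigl\{\sum c_kx_k \ \Big| \ c\in\R^n_{\geq0}\setminus\{0\}\Bigr\}.$$
We abbreviate the Hodge-Riemann relations up to degree $i$ by HRR$_i$ (Definition \ref{def:HRR}). Throughout, $0\leq i\leq\flo{d}$.

Two developments since \cite{MMSW} bear on the question. In two variables, McDaniel \cite{McD} characterized the relations in all degrees by positivity of the higher Hessian determinants, adapting Karp's Wronskian criterion for total positivity \cite{K}. In $n$ variables, Zeng \cite{Z} took mixed HRR$_i$ on $U$ as the definition of $i$-Lorentzian, and showed that HRR$_2$ imposes inequalities which some Lorentzian polynomials violate. We keep the definition by limits, since one of our aims is to compare the two notions.

We call $F$ \emph{strictly $i$-Lorentzian} if for every $j\leq i$ and every monomial $\omega$ of degree $d-2j$, the bilinear form $(a,b)\mapsto\omega ab\circ F$ on $R_j$ is nondegenerate with signature $\sum_{k=0}^j(-1)^k(r_k-r_{k-1})$. Limits of such forms in $Q_d$ are called \emph{$i$-Lorentzian}. These are the definitions of \cite{BH} if $i=1$, and those of \cite{MMSW} if $n=2$.

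The role of the Toeplitz minors will be played by the following determinants. Let $S$ be a graded quotient of $R$. An \emph{ordered basis} of $S_{\leq i}$ is a sequence $e_1,e_2,\ldots$ of forms in $R$, of nondecreasing degrees, whose classes are a basis of $S_{\leq i}$. The \emph{Wronskians} of a form $G\in Q$ with respect to it are the homogeneous polynomials
$$W_m(G)=(-1)^{\deg e_1+\cdots+\deg e_m}\det\left(e_pe_q\circ G\right)_{1\leq p,q\leq m},\qquad 1\leq m\leq\dim S_{\leq i}.$$
In the three theorems below, $F\in Q_d$ is nonzero and the ordered bases may be chosen arbitrarily.

\begin{introthm}\label{thm:A}
The following are equivalent:
\begin{enumerate}
\item $F$ is strictly $i$-Lorentzian;
\item for every $j\leq i$ and every monomial $\omega$ of degree $d-2j$, all coefficients of the Wronskians of $\omega\circ F$, with respect to an ordered basis of $R_{\leq j}$, are positive;
\item $s(F)>i$ and $A_F$ satisfies mixed HRR$_i$ on $\oU$.
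\end{enumerate}
\end{introthm}

For our main theorem, put $x_k(t)=x_k+t(x_1+\cdots+x_n)$.

\begin{introthm}\label{thm:B}
Consider the following conditions:
\begin{enumerate}
\item $F$ is $i$-Lorentzian;
\item for all sufficiently small $t>0$ and every monomial $\omega$ of degree $d-2i$ in $x_1(t),\ldots,x_n(t)$, the Wronskians of $\omega\circ F$, with respect to an ordered basis of $(A_F)_{\leq i}$, are nonzero and have nonnegative coefficients;
\item $A_F$ satisfies mixed HRR$_i$ on $U$.
\end{enumerate}
Then $(2)\Leftrightarrow(3)\Rightarrow(1)$. If $n\leq2$ or $s(F)\geq i$, all three conditions are equivalent. If $n\geq3$ and $1\leq s<i$, there is an $i$-Lorentzian form $F\in Q_d$ with $s(F)=s$ for which $A_F$ fails ordinary HRR$_{s+1}$ at every $\ell\in U$.
\end{introthm}

Condition (2) is a finite test, because it concerns only the lowest order terms of finitely many polynomials in $t$. Since $s(F)\geq1$ always holds, Theorem \ref{thm:B} contains the known equivalence of (1) and (3) both for $i=1$ (see \cite{BH,Eur}) and for $n=2$, and our proof relies on neither. It also gives the following analogue of the Whitney-type density theorem of \cite{MMSW}.

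\begin{introcor}\label{cor:A}
The strictly $i$-Lorentzian forms are dense in the set of forms $F\in Q_d$ for which $A_F$ satisfies mixed HRR$_i$ on $U$. This set is closed in $Q_d\setminus\{0\}$ if and only if $n\leq2$ or $i\leq1$.
\end{introcor}

For the relations in all degrees, neither the parameter $t$ nor the monomial $\omega$ is needed. Let $\Hess_k(F)$ be the $k^{th}$ Hessian matrix of \cite{MW}, whose entries are the $e_pe_q\circ F$ with $\deg e_p=\deg e_q=k$.

\begin{introthm}\label{thm:C}
The algebra $A_F$ satisfies mixed HRR$_{\flo{d}}$ on $U$ if and only if the Wronskians of $F$, with respect to an ordered basis of $(A_F)_{\leq\flo{d}}$, are nonzero and have nonnegative coefficients. In that case, for every $j\leq\flo{d}$, the product
$$\det\Hess_0(F)\cdot\det\Hess_1(F)\cdots\det\Hess_j(F)$$
is, up to sign, a Lorentzian polynomial.
\end{introthm}

\begin{introcor}\label{cor:B}
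If $F$ is a Lorentzian cubic whose $n$ partial derivatives are linearly independent, then $(-1)^{n-1}F\cdot\det\left(\partial^2F/\partial X_p\partial X_q\right)$ is Lorentzian.
\end{introcor}

The two-variable proofs rest on lattice paths in the plane and on the fact that primitive subspaces have dimension at most one. In their place we use two constructions. First, a Wronskian is an intersection number of an alternating tensor in $A_F^{\otimes m}$. This tensor is primitive for degree reasons, so Cattani's mixed Hodge-Riemann relations \cite{C} give the sign of each coefficient. Passing to an exterior power is a familiar device in the theory of variations of Hodge structure. Second, we remove the relations of $A_F$ in low degrees one at a time, by adding small signed powers of linear forms to $F$. This develops the perturbation by $(-1)^suY^d$ in \cite{MMSW}; sums of powers are also used to produce the strong Lefschetz property in \cite{Al}. Choosing the last linear form in special position gives the counterexamples in Theorem \ref{thm:B}.

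Section \ref{sec:Pre} collects what we need about signatures. Section \ref{sec:Wr} proves the positivity of the Wronskians. Section \ref{sec:Lor} treats higher Lorentzian polynomials and completes the proofs of the results above. Section \ref{sec:Open} lists the questions that we leave open.

\section{Preliminaries}\label{sec:Pre}

\subsection{Hodge-Riemann Relations}
For $0\neq F\in Q_d$, the algebra $A=A_F$ satisfies Poincar\'e duality with respect to the orientation $\int_Aa=a\circ F$ on $A_d$. We extend $\int_A$ by zero in the other degrees, and write $h_j(F)=\dim A_j$. For a nonempty set $K$ of linear forms, let $\Pi_k(K)$ be the set of products of $k$ elements of $K$, with $\Pi_0(K)=\{1\}$. For $C\in\R^n$ put $\ell(C)=\sum C_kx_k$. Recall that $\ell(C)^k\circ G=k!\,G(C)$ for $G\in Q_k$.

\begin{definition}\label{def:HRR}
The algebra $A$ satisfies \emph{mixed HRR$_i$} on $K$ if for all $j\leq i$, $\ell\in K$ and $\omega\in\Pi_{d-2j}(K)$,
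$$(-1)^j\int_A\omega a^2>0\qquad\text{whenever } 0\neq a\in A_j \text{ and } \ell\omega a=0.$$
It satisfies \emph{ordinary HRR$_i$} at $\ell$ if this holds for $K=\{\ell\}$. For $i=\flo{d}$ we speak of the mixed or ordinary \emph{Hodge-Riemann property} (HRP).
\end{definition}

Our proofs use two results from the literature. The first is \cite[Theorem 4.4]{C}, and the second is \cite[Proposition 7.7]{AHK}.

\begin{fact}[Cattani]\label{fact:Cattani}
If an oriented AG algebra satisfies ordinary HRP at every element of an open convex cone $K$ of linear forms, then it satisfies mixed HRP on $K$.
\end{fact}

\begin{fact}\label{fact:tensor}
If the oriented AG algebras $A$ and $A'$ satisfy ordinary HRP at $\ell$ and $\ell'$ respectively, then $A\otimes A'$, with the product orientation, satisfies ordinary HRP at $\ell\otimes1+1\otimes\ell'$.
\end{fact}

\subsection{Signatures}
The arguments of this subsection are standard; compare \cite{McM,AHK,BH,MMSW}. We phrase them for an auxiliary algebra $S$, since we need to compare forms with different annihilators.

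Let $\fa\subset\Ann(F)$ be a proper homogeneous ideal and $S=R/\fa$. For $\omega\in R_{d-2j}$, the formula
$$B^F_\omega(a,b)=\omega ab\circ F$$
defines a symmetric bilinear form on $S_j$. The signature of a form is the number of its positive eigenvalues minus the number of its negative ones. With the convention $S_{-1}=0$, put
$$\sigma_j(S)=\sum_{k=0}^j(-1)^k(\dim S_k-\dim S_{k-1}).$$
For $\ell\in R_1$, let $P^F(\ell,\omega)\subset S_j$ be the orthogonal of $\ell S_{j-1}$ with respect to $B^F_\omega$. Since $\Pi_{d-2j}(U)$ spans $R_{d-2j}$, taking $S=R$ gives
\begin{equation}\label{eq:ann}
\Ann(F)_j=\bigcap_{\omega\in\Pi_{d-2j}(U)}\ker B^F_\omega.
\end{equation}

\begin{lemma}\label{lem:step}
Suppose that $j=0$, or that $B^F_{\ell^2\omega}$ is nondegenerate on $S_{j-1}$ with signature $\sigma_{j-1}(S)$. Then $\ell\colon S_{j-1}\to S_j$ is injective and $S_j=\ell S_{j-1}\oplus P^F(\ell,\omega)$. Moreover, $B^F_\omega$ is nondegenerate on $S_j$ with signature $\sigma_j(S)$ if and only if $(-1)^jB^F_\omega$ is positive definite on $P^F(\ell,\omega)$.
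\end{lemma}
\begin{proof}
The identity $B^F_\omega(\ell a,\ell b)=B^F_{\ell^2\omega}(a,b)$ gives the injectivity and the decomposition. The signature of $B^F_\omega$ is therefore $\sigma_{j-1}(S)$ plus its signature on $P^F(\ell,\omega)$, and that space has dimension $\dim S_j-\dim S_{j-1}$.
\end{proof}

\begin{definition}
The form $F$ is \emph{$(S,i)$-admissible} on $K$ if $B^F_\omega$ is nondegenerate on $S_j$ with signature $\sigma_j(S)$ for all $j\leq i$ and all $\omega\in\Pi_{d-2j}(K)$.
\end{definition}

\begin{lemma}\label{lem:adm}
The form $F$ is $(S,i)$-admissible on $K$ if and only if $S_{\leq i}=(A_F)_{\leq i}$ and $A_F$ satisfies mixed HRR$_i$ on $K$.
\end{lemma}
\begin{proof}
The image of $\Ann(F)_j$ in $S_j$ lies in the kernel of $B^F_\omega$, so admissibility forces $S_{\leq i}=(A_F)_{\leq i}$. We may thus take $S=A_F$. By Poincar\'e duality, $P^F(\ell,\omega)$ is then the kernel of multiplication by $\ell\omega$, and the assertion follows from Lemma \ref{lem:step} by induction on $j$.
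\end{proof}

\begin{proposition}\label{prop:local}
If $F$ is $(S,i)$-admissible on a basis $\{y_1,\ldots,y_n\}$ of $R_1$, then it is $(S,i)$-admissible on the set $K$ of nonzero nonnegative combinations of the $y_k$.
\end{proposition}
\begin{proof}
We use induction on $d$. Fix $j\leq i$. If $d=2j$ there is nothing to prove in degree $j$, so let $d>2j$. Each $F_k=y_k\circ F$ is $(S,j)$-admissible on $\{y_1,\ldots,y_n\}$, and hence on $K$ by induction.

Write $\omega\in\Pi_{d-2j}(K)$ as $\ell\omega'$, with $\ell=\sum c_ky_k\in K$ and $\omega'\in\Pi_{d-2j-1}(K)$. Suppose that $0\neq a\in S_j$ lies in the kernel of $B^F_\omega$. For $b\in S_{j-1}$ we have $B^{F_k}_{\omega'}(a,\ell b)=B^F_\omega(a,y_kb)=0$, so $a\in P^{F_k}(\ell,\omega')$ for every $k$. Lemma \ref{lem:step} now gives
$$0=(-1)^jB^F_\omega(a,a)=\sum_kc_k(-1)^jB^{F_k}_{\omega'}(a,a)>0,$$
which is absurd. Hence $B^F_\omega$ is nondegenerate on the connected set $\Pi_{d-2j}(K)$, and its signature there is that of $B^F_{y_1^{d-2j}}$.
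\end{proof}

\section{Wronskians}\label{sec:Wr}

\subsection{Wronskians and the Ordinary Relations}
Let $S=R/\fa$ with $\fa\subset\Ann(F)$. Fix an ordered basis of $S_{\leq i}$, and put $m_j=\dim S_{\leq j}$.

\begin{lemma}\label{lem:Sylvester}
The form $F$ is $(S,i)$-admissible on $\{\ell(C)\}$ if and only if $W_m(F)(C)>0$ for all $m\leq m_i$. If this holds for some $C$, then for each $j\leq i$ the polynomial $W_{m_j}(F)$ is a nonzero constant multiple of $\prod_{k\leq j}\det\Hess_k(F)$.
\end{lemma}
\begin{proof}
Put $\ell=\ell(C)$, and consider the form $\beta(a,b)=(ab\circ F)(C)$ on $S_{\leq i}$. Up to the prescribed signs, the numbers $W_m(F)(C)$ are its leading principal minors. We use induction on $j$. Assume that $F$ is $(S,j-1)$-admissible on $\{\ell\}$ and that $W_m(F)(C)>0$ for $m\leq m_{j-1}$; for $j=0$ nothing is assumed.

For $k\leq j$ let $P_k=P^F(\ell,\ell^{d-2k})\subset S_k$, and let $\beta_k$ be the restriction of $B^F_{\ell^{d-2k}}$ to $P_k$. By Lemma \ref{lem:step},
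$$S_{\leq j}=\bigoplus_{k\leq j}\ \bigoplus_{p\leq j-k}\ell^pP_k,$$
and $(-1)^k\beta_k$ is positive definite for $k<j$. If $z\in P_k$ and $z'\in P_{k'}$ with $k<k'$, then $\ell^{d-k-k'}zz'\circ F=0$, because $z'$ is orthogonal to $\ell^{k'-k}z\in\ell S_{k'-1}$. So summands with different $k$ are orthogonal for $\beta$. For $z,z'\in P_k$ and $c=d-2k$ we have
$$\beta(\ell^pz,\ell^qz')=\frac{\beta_k(z,z')}{(c-p-q)!}.$$
Let $0\leq 2r\leq c$. Multiplying row $p$ by $(c-p)!$ reduces the following determinant to a Vandermonde determinant in the numbers $c-p$:
$$\det\left(\frac{1}{(c-p-q)!}\right)_{0\leq p,q\leq r}=\prod_{p=0}^r\frac{(-1)^pp!}{(c-p)!}.$$
It follows that the Schur complement of $S_{\leq j-1}$ in $(S_{\leq j},\beta)$ is the form on $S_j=\bigoplus_k\ell^{j-k}P_k$ given by
\begin{equation}\label{eq:Schur}
\bigoplus_{k\leq j}\frac{(-1)^{j-k}(j-k)!}{(d-j-k)!}\,\beta_k.
\end{equation}
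Thus $(-1)^j$ times this Schur complement is positive definite if and only if $(-1)^j\beta_j$ is. By Sylvester's criterion, the first condition says that $W_m(F)(C)>0$ for $m_{j-1}<m\leq m_j$. By Lemma \ref{lem:step}, the second says that $F$ is $(S,j)$-admissible on $\{\ell\}$. This proves the equivalence.

In the same decomposition of $S_j$, the matrix $\Hess_j(F)(C)$ represents the form $\bigoplus_k\beta_k/(d-2j)!$. Its determinant differs from that of \eqref{eq:Schur} by a nonzero factor which depends only on $d$ and the dimensions of the $S_k$. So the last assertion holds on a nonempty open set of points $C$, and therefore identically.
\end{proof}

\subsection{Positivity of the Coefficients}
In this subsection $A=A_F$, and $W_m=W_m(F)$ is formed with an ordered basis $e_1,e_2,\ldots$ of $A_{\leq\flo{d}}$. Put $m_j=\dim A_{\leq j}$.

\begin{proposition}\label{prop:wedge}
Let $K\subset R_1$ be an open convex cone at each element of which $A$ satisfies ordinary HRP. Let $\nu=\deg e_1+\cdots+\deg e_m$ and $D=md-2\nu$, so that $W_m\in Q_D$.
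\begin{enumerate}
\item We have $\omega\circ W_m>0$ for every $\omega\in\Pi_D(K)$.
\item If $m=m_j$ for some $j$ and $D\geq2$, then $A_{W_m}$ satisfies mixed HRR$_1$ on $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $T=A^{\otimes m}$, an oriented AG algebra of socle degree $md$. For $\ell\in R_1$, let $\ell^{(a)}\in T_1$ be its image in the $a^{th}$ factor. The sums $\ell_1^{(1)}+\cdots+\ell_m^{(m)}$ with $\ell_a\in K$ form an open convex cone in $T_1$. By Facts \ref{fact:tensor} and \ref{fact:Cattani}, $T$ satisfies mixed HRP on this cone. Let $f\mapsto\tilde f$ be the algebra homomorphism $R\to T$ with $\tilde\ell=\ell^{(1)}+\cdots+\ell^{(m)}$ for $\ell\in R_1$. It maps $K$ into the cone.

The symmetric group $\mathfrak S_m$ permutes the factors of $T$, fixing $\int_T$ and every $\tilde f$. Let $T^-\subset T$ be the subspace of alternating tensors. It is stable under multiplication by each $\tilde f$. The antisymmetrizing projection is self-adjoint for the intersection pairing, so the pairing of $T^-_k$ with $T^-_{md-k}$ is perfect.

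Extend $e_1,e_2,\ldots$ to a homogeneous basis of $A$ with nondecreasing degrees. The antisymmetrizations of the $m$-element subsets of this basis form a basis of $T^-$. Hence $T^-_k=0$ for $k<\nu$, and
$$0\neq v=\sum_{\pi\in\mathfrak S_m}\sgn(\pi)\,e_{\pi(1)}\otimes\cdots\otimes e_{\pi(m)}\in T^-_\nu.$$
By duality,
\begin{equation}\label{eq:vanish}
T^-_k=0\qquad\text{for } k>md-\nu=\nu+D.
\end{equation}

For $\ell=\ell(C)$ we have $\exp(\tilde\ell)=\exp(\ell)^{\otimes m}$ and $\int_A\exp(\ell)e_pe_q=(e_pe_q\circ F)(C)$. Expanding $v^2$ gives
$$\frac{1}{D!}\int_T\tilde\ell^Dv^2=\int_T\exp(\tilde\ell)v^2=m!\det\Bigl(\int_A\exp(\ell)e_pe_q\Bigr)_{p,q\leq m}=(-1)^\nu m!\,W_m(C).$$
Since the powers $\ell^D$ span $R_D$, we conclude that
\begin{equation}\label{eq:key}
f\circ W_m=\frac{(-1)^\nu}{m!}\int_T\tilde fv^2\qquad\text{for all } f\in R_D.
\end{equation}

Let $\omega\in\Pi_D(K)$ and $\ell\in K$. Then $\tilde\ell\tilde\omega v=0$ by \eqref{eq:vanish}. The mixed relations for $T$ in degree $\nu$ give $(-1)^\nu\int_T\tilde\omega v^2>0$, and (1) follows from \eqref{eq:key}.

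Now let $m=m_j$ and $D\geq2$. Every $m$-element subset of the basis other than $\{e_1,\ldots,e_m\}$ has total degree larger than $\nu$, so $T^-_\nu=\R v$. The relations for $A_{W_m}$ in degree zero are (1). For degree one, let $\ell\in K$ and $\omega\in\Pi_{D-2}(K)$, and let $z\in R_1$ satisfy $z\circ W_m\neq0$ and $\ell\omega z\circ W_m=0$. By \eqref{eq:key}, we have $\tilde zv\neq0$, and the element $\tilde\ell\tilde\omega\tilde zv\in T^-_{md-\nu}$ pairs to zero with $v$. As $v$ spans $T^-_\nu$, that element vanishes. The mixed relations for $T$ in degree $\nu+1$ give $(-1)^{\nu+1}\int_T\tilde\omega(\tilde zv)^2>0$. By \eqref{eq:key} this says that $\omega z^2\circ W_m<0$, which proves (2).
\end{proof}

\begin{theorem}\label{thm:Wr}
The algebra $A_F$ satisfies mixed HRP on $U$ if and only if every $W_m$ is nonzero and has nonnegative coefficients. It satisfies mixed HRP on $\oU$ if and only if all coefficients of every $W_m$ are positive.
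\end{theorem}
\begin{proof}
Suppose that mixed HRP holds on $U$. The coefficient of $X^\alpha$ in $W_m$ is $x^\alpha\circ W_m/\alpha!$, and $x^\alpha$ is a limit of elements of $\Pi_D(U)$. So Proposition \ref{prop:wedge}(1) shows that $W_m$ is nonzero with nonnegative coefficients. Conversely, such polynomials are positive on $\R^n_{>0}$. Then ordinary HRP holds at each element of $U$ by Lemmas \ref{lem:Sylvester} and \ref{lem:adm}, and mixed HRP follows from Fact \ref{fact:Cattani}.

Either condition in the second assertion implies that all $W_m$ are positive on the standard simplex in $\R^n$, the first one by Lemmas \ref{lem:adm} and \ref{lem:Sylvester}. They are then positive on a convex open neighborhood of the simplex. Hence ordinary HRP holds at each element of an open convex cone $K\supset\oU$. Applying Fact \ref{fact:Cattani} and Proposition \ref{prop:wedge}(1) to $K$, we obtain both conditions.
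\end{proof}

\section{Higher Lorentzian Polynomials}\label{sec:Lor}

\subsection{Strictly $i$-Lorentzian Polynomials}
In the terminology of Section \ref{sec:Pre}, $F$ is strictly $i$-Lorentzian when it is $(R,i)$-admissible on $\{x_1,\ldots,x_n\}$.

\begin{remark}
For $i=1$, this says that $F$ has positive coefficients and that each of its quadratic partial derivatives is nondegenerate with exactly one positive eigenvalue, as in \cite{BH}. For $n=2$, the forms $B^F_\omega$ with $\omega$ a monomial are represented by Hankel matrices, and the spaces $P^F(\ell,\omega)$ in Lemma \ref{lem:step} are lines. The signature conditions then reduce to the determinantal inequalities of \cite{MMSW}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:local}, (1) holds if and only if $F$ is $(R,i)$-admissible on $\oU$. By Lemma \ref{lem:adm}, this is equivalent to (3).

Let $j\leq i$, let $\omega$ be a monomial of degree $d-2j$, and put $G=\omega\circ F\in Q_{2j}$. If $F$ is $(R,i)$-admissible on $\oU$, then $G$ is $(R,j)$-admissible on $\oU$. So $(A_G)_{\leq j}=R_{\leq j}$ and $A_G$ satisfies mixed HRP on $\oU$, and Theorem \ref{thm:Wr} gives (2). Conversely, (2) and Lemma \ref{lem:Sylvester} show that $G$ is $(R,j)$-admissible on $\{x_1+\cdots+x_n\}$. In particular $B^G_1=B^F_\omega$ is nondegenerate on $R_j$ with signature $\sigma_j(R)$, which is (1).
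\end{proof}

\subsection{The Wronskian Criterion}
The next proposition is the equivalence $(2)\Leftrightarrow(3)$ of Theorem \ref{thm:B}.

\begin{proposition}\label{prop:criterion}
The algebra $A_F$ satisfies mixed HRR$_i$ on $U$ if and only if condition $(2)$ of Theorem \ref{thm:B} holds.
\end{proposition}
\begin{proof}
Put $S=A_F$. For $t>0$ the forms $x_k(t)$ lie in $U$ and are a basis of $R_1$. Let $\omega$ be a monomial of degree $d-2i$ in them, and let $G=\omega\circ F\in Q_{2i}$. Note that $\Ann(F)\subset\Ann(G)$.

If $A_F$ satisfies mixed HRR$_i$ on $U$, then $G$ is $(S,i)$-admissible on $U$. By Lemma \ref{lem:adm}, $(A_G)_{\leq i}=S_{\leq i}$ and $A_G$ satisfies mixed HRP on $U$. Theorem \ref{thm:Wr} gives (2).

Conversely, assume (2) and let $t$ be small. By Lemma \ref{lem:Sylvester}, each such $G$ is $(S,i)$-admissible on $\{\ell\}$ for every $\ell\in U$. By Lemma \ref{lem:adm} and Fact \ref{fact:Cattani}, it is $(S,i)$-admissible on $U$. For $j\leq i$, any monomial of degree $d-2j$ in the $x_k(t)$ is the product of some $\omega$ as above and an element of $\Pi_{2i-2j}(U)$. Hence $F$ is $(S,i)$-admissible on $\{x_1(t),\ldots,x_n(t)\}$. By Proposition \ref{prop:local}, the same holds on the cone spanned by these forms. Every finite subset of $U$ lies in this cone once $t$ is small enough, so $F$ is $(S,i)$-admissible on $U$.
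\end{proof}

\subsection{Approximation by Strictly $i$-Lorentzian Polynomials}
For $p\in\R^n_{>0}$ put
$$E_p=\frac{(p_1X_1+\cdots+p_nX_n)^d}{d!}.$$
Then $f\circ E_p=f(p)$ for $f\in R_d$, and a form $f\in R$ with $f(p)=0$ annihilates $E_p$.

\begin{lemma}\label{lem:rankone}
Suppose that $A_G$ satisfies mixed HRR$_i$ on $\oU$, where $G\in Q_d$. Let $j\leq i$, and suppose that some element of $\Ann(G)_j$ does not vanish at $p\in\R^n_{>0}$. Let $H=G+\epsilon uE_p$, with $\epsilon=\pm1$ and $u>0$. Then $h_j(H)=h_j(G)+1$, and for every $\omega\in\Pi_{d-2j}(\oU)$ the form $B^H_\omega$ is nondegenerate on $(A_H)_j$ with signature $\sigma_j(A_G)+\epsilon$.
\end{lemma}
\begin{proof}
On $R_j$ we have
$$B^H_\omega(a,b)=B^G_\omega(a,b)+\epsilon u\,\omega(p)a(p)b(p),\qquad \omega(p)>0.$$
Choose $f\in\Ann(G)_j$ with $f(p)=1$, and let $N=\{a\in R_j \mid a(p)=0\}$. The decomposition $R_j=N\oplus\R f$ is orthogonal for $B^H_\omega$, and $B^H_\omega(f,f)$ has sign $\epsilon$. On $N$ the form $B^H_\omega$ agrees with $B^G_\omega$, and $N$ maps onto $(A_G)_j$. By Lemma \ref{lem:adm} applied to $G$, the form $B^H_\omega$ therefore has rank $h_j(G)+1$, signature $\sigma_j(A_G)+\epsilon$, and kernel $N\cap\Ann(G)_j$. This kernel does not depend on $\omega$, so it equals $\Ann(H)_j$ by \eqref{eq:ann}.
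\end{proof}

\begin{lemma}\label{lem:add}
Suppose that $A_G$ satisfies mixed HRR$_i$ on $\oU$ and that $s=s(G)\leq i$. For every compact set $Z\subset\R^n_{>0}$ there is $u_0>0$ with the following property. If $0<u<u_0$, and $p\in Z$ is not a common zero of $\Ann(G)_s$, then the algebra of $H=G+(-1)^suE_p$ satisfies mixed HRR$_i$ on $\oU$, and
$$h_j(H)=h_j(G)\ \text{ for } j<s,\qquad h_j(H)=h_j(G)+1\ \text{ for } s\leq j\leq i.$$
\end{lemma}
\begin{proof}
For $j<s$, the forms $B^G_\omega$ with $\omega\in\Pi_{d-2j}(\oU)$ are nondegenerate on $R_j$. Up to positive scaling, these $\omega$ range over a compact set. So there is $u_0>0$ such that, for all $u<u_0$ and $p\in Z$, the forms $B^H_\omega$ are also nondegenerate on $R_j$, with the same signature $\sigma_j(R)$. In particular $h_j(H)=r_j$ for $j<s$.

Choose $f\in\Ann(G)_s$ with $f(p)\neq0$. For $s\leq j\leq i$, the element $x_1^{j-s}f\in\Ann(G)_j$ does not vanish at $p$. By Lemma \ref{lem:rankone}, $h_j(H)=h_j(G)+1$, and $B^H_\omega$ is nondegenerate on $(A_H)_j$ with signature $\sigma_j(A_G)+(-1)^s$. Among the differences $h_k-h_{k-1}$ with $k\leq i$, only the one with $k=s$ has changed, and it has increased by one. Hence this signature equals $\sigma_j(A_H)$, and Lemma \ref{lem:adm} applies.
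\end{proof}

\begin{theorem}\label{thm:density}
If $A_F$ satisfies mixed HRR$_i$ on $U$, then $F$ is $i$-Lorentzian. More precisely, let $t>0$ and let $F_t$ be obtained from $F$ by substituting $X_k+t(X_1+\cdots+X_n)$ for each $X_k$. Then there are strictly $i$-Lorentzian forms
$$F_t+\sum_{a=1}^{r_i-h_i(F)}u_aE_{p_a},\qquad u_a\in\R,\quad p_a\in\R^n_{>0},$$
arbitrarily close to $F_t$.
\end{theorem}
\begin{proof}
By the chain rule, the automorphism $x_k\mapsto x_k(t)$ of $R$ induces an isomorphism of oriented algebras $A_{F_t}\to A_F$. It maps $\oU$ into $U$, so $A_{F_t}$ satisfies mixed HRR$_i$ on $\oU$.

Start with $G=F_t$. If $s(G)\leq i$, choose $p\in\R^n_{>0}$ which is not a common zero of $\Ann(G)_{s(G)}$, and replace $G$ by the form $H$ of Lemma \ref{lem:add}, with $u$ as small as we please. This preserves mixed HRR$_i$ on $\oU$ and raises $h_i$ by one. After $r_i-h_i(F)$ steps we have $h_i(G)=r_i$, that is, $s(G)>i$. Then $G$ is strictly $i$-Lorentzian by Theorem \ref{thm:A}. Finally, $F_t\to F$ as $t\to0$.
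\end{proof}

We can now finish the proof of Theorem \ref{thm:C}.

\begin{proof}[Proof of Theorem \ref{thm:C} and Corollary \ref{cor:B}]
The equivalence in Theorem \ref{thm:C} is part of Theorem \ref{thm:Wr}. Suppose that its conditions hold. By Lemma \ref{lem:Sylvester}, the product of Hessian determinants is a nonzero multiple of $W_{m_j}(F)$. If this polynomial has degree at most one, it is Lorentzian because its coefficients are nonnegative. Otherwise it is $1$-Lorentzian by Proposition \ref{prop:wedge}(2) and Theorem \ref{thm:density}.

For a cubic, mixed HRP is mixed HRR$_1$, which Lorentzian polynomials satisfy on $U$ (see Theorem \ref{thm:closed} below). In the situation of Corollary \ref{cor:B} we have $h_1(F)=n$, and the Hessian has $n-1$ negative eigenvalues on the positive orthant. So the corollary is the case $j=1$ of Theorem \ref{thm:C}.
\end{proof}

\subsection{The Converse and its Range}

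\begin{theorem}\label{thm:closed}
Let $F\neq0$ be $i$-Lorentzian. If $s(F)\geq i$ or $n\leq2$, then $A_F$ satisfies mixed HRR$_i$ on $U$.
\end{theorem}
\begin{proof}
Suppose first that $s(F)\geq i$. We prove mixed HRR$_j$ for $j\leq i$ by induction on $j$, working with $S=R$. Since $j-1<s(F)$, the inductive hypothesis says that $F$ is $(R,j-1)$-admissible on $U$. Let $\ell\in U$ and $\omega\in\Pi_{d-2j}(U)$. By Lemma \ref{lem:step} we have $R_j=\ell R_{j-1}\oplus P^G(\ell,\omega)$ for all $G$ near $F$, and the projection onto the second summand depends continuously on $G$. If $G$ is strictly $i$-Lorentzian, then $(-1)^jB^G_\omega$ is positive definite on that summand by Theorem \ref{thm:A}. Passing to the limit, we find that for all such $\ell$ and $\omega$,
\begin{equation}\label{eq:semi}
(-1)^jB^F_\omega\ \text{ is positive semidefinite on }\ P^F(\ell,\omega).
\end{equation}

We claim that $\ker B^F_\omega=\Ann(F)_j$. This is clear if $d=2j$. Otherwise write $\omega=\ell\omega'$ with $\ell\in U$ and $\omega'\in\Pi_{d-2j-1}(U)$, and let $a\in\ker B^F_\omega$. For $\ell'\in U$ and $b\in R_{j-1}$ we have $B^F_{\ell'\omega'}(a,\ell b)=B^F_\omega(a,\ell'b)=0$, so $a\in P^F(\ell,\ell'\omega')$. By \eqref{eq:semi}, the linear function
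$$\ell'\longmapsto(-1)^jB^F_{\ell'\omega'}(a,a)$$
is nonnegative on the open set $U$. It vanishes at $\ell$, so it vanishes identically. Using \eqref{eq:semi} again, we see that $a$ is orthogonal to $P^F(\ell,\ell'\omega')$ for the form $B^F_{\ell'\omega'}$. It is also orthogonal to $\ell R_{j-1}$, so $a\in\ker B^F_{\ell'\omega'}$. Thus any one factor of $\omega$ may be replaced by an arbitrary element of $U$. Doing this for each factor in turn and using \eqref{eq:ann}, we obtain the claim.

The claim shows that the semidefinite form in \eqref{eq:semi} is definite on $P^F(\ell,\omega)/\Ann(F)_j$. This quotient is the kernel of $\ell\omega$ on $(A_F)_j$, so mixed HRR$_j$ holds.

It remains to treat $n\leq2$ and $s=s(F)<i$. Then $n=2$, since $s(F)=d+1$ when $n=1$. The form $F$ is $s$-Lorentzian, so $A=A_F$ satisfies mixed HRR$_s$ on $U$ by the first part. Let $s\leq j\leq i$. As $\Ann(F)$ contains a nonzero form of degree $s$, we have $h_j(F)\leq s=h_{s-1}(F)$. For $\ell\in U$ and $\omega\in\Pi_{d-2j}(U)$, the map $\ell^{j-s+1}\colon A_{s-1}\to A_j$ pulls $B^F_\omega$ back to a nondegenerate form of signature $\sigma_{s-1}(A)$. This map is therefore an isomorphism. So $h_j(F)=s$ for all these $j$, and $B^F_\omega$ is nondegenerate on $A_j$ with signature $\sigma_{s-1}(A)=\sigma_j(A)$. Now apply Lemma \ref{lem:adm}.
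\end{proof}

The hypothesis of Theorem \ref{thm:closed} cannot be weakened for any value of the parameters.

\begin{theorem}\label{thm:sharp}
Let $n\geq3$ and $1\leq s<i\leq\flo{d}$. There is an $i$-Lorentzian form $H\in Q_d$ with $s(H)=s$ such that $A_H$ fails ordinary HRR$_{s+1}$ at every $\ell\in U$.
\end{theorem}
\begin{proof}
Put $f=\prod_{c=1}^s(x_1-cx_2)$ and $V=\{p\in\R^n_{>0}\mid f(p)=0\}$. The set $V$ contains a nonempty open subset of each of the $s$ hyperplanes $x_1=cx_2$. So a polynomial which vanishes on $V$ is divisible by $f$.

Consider the forms $G\in Q_d$ such that
\begin{equation}\label{eq:inv}
A_G \text{ satisfies mixed HRR$_i$ on } \oU,\qquad f\in\Ann(G),\qquad h_{s+1}(G)=h_s(G).
\end{equation}
For $p\in V$ the form $E_p$ is one of them. Choose $G$ satisfying \eqref{eq:inv} with $h_s(G)$ maximal. We claim that $\Ann(G)_{\leq s}=\R f$. If not, then $\Ann(G)_{s(G)}$ contains an element not divisible by $f$, and this element is nonzero at some $p\in V$. Applying Lemma \ref{lem:add} at $p$ preserves \eqref{eq:inv} and raises $h_s$ by one, a contradiction.

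Thus $s(G)=s$ and $h_{s+1}(G)=r_s-1$. Since $n\geq3$ and $s\geq1$, we have $r_{s+1}-r_s\geq\binom n2\geq n$. Hence
$$\dim\bigl(R/(f)\bigr)_{s+1}=r_{s+1}-n>h_{s+1}(G).$$
So $\Ann(G)_{s+1}$ contains an element not divisible by $f$. Choose $p\in V$ at which it does not vanish, and put
$$H=G+(-1)^suE_p,\qquad u>0 \text{ small}.$$

Apply Lemma \ref{lem:add} to a compact neighborhood $Z$ of $p$, and take $u<u_0$. For each $q\in Z$ with $f(q)\neq0$, the algebra of $G+(-1)^suE_q$ satisfies mixed HRR$_i$ on $\oU$. These forms are $i$-Lorentzian by Theorem \ref{thm:density}. Letting $q\to p$, we see that $H$ is $i$-Lorentzian.

We have $f\in\Ann(H)$, and ranks of bilinear forms do not drop under small perturbations. So $\Ann(H)_{\leq s}=\R f$ when $u$ is small. In particular $s(H)=s$, and $h_j(H)=h_j(G)$ for $j\leq s$. Lemma \ref{lem:rankone} gives $h_{s+1}(H)=h_{s+1}(G)+1$, whence
$$\sigma_{s+1}(A_H)=\sigma_{s+1}(A_G)+(-1)^{s+1}.$$
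But the same lemma shows that for every $\ell\in U$, the form $B^H_{\ell^{d-2s-2}}$ has signature $\sigma_{s+1}(A_G)+(-1)^s$. By Lemma \ref{lem:adm}, ordinary HRR$_{s+1}$ fails at $\ell$.
\end{proof}

Proposition \ref{prop:criterion} and Theorems \ref{thm:density}, \ref{thm:closed} and \ref{thm:sharp} together prove Theorem \ref{thm:B}. Corollary \ref{cor:A} follows from Theorems \ref{thm:A} and \ref{thm:B}.

\begin{example}\label{ex:quartic}
For $\epsilon\geq0$ let $F_\epsilon=(X+Y+\epsilon Z)^4-X^4-Y^4$. If $\epsilon>0$, the three linear forms involved are independent, and the Hilbert function is $(1,3,3,3,1)$. For $\omega$ a product of elements of $U$, the form $B_\omega$ is positive in degree $0$, and nondegenerate of signature $-1$ in degrees $1$ and $2$. So mixed HRP holds on $U$, and by Theorem \ref{thm:density} the limit $F_0$ is $2$-Lorentzian as a ternary form.

The Hilbert function of $F_0$ is $(1,2,3,2,1)$, so HRR$_2$ would require signature $+1$ in degree $2$. The signature is still $-1$. By Theorem \ref{thm:closed}, $F_0$ is not $2$-Lorentzian as a binary form. Thus for $i\geq2$ the notion depends on the number of ambient variables. Binary quartics which fail HRR$_2$ also appear in \cite{Eur} and, as volume polynomials, in \cite[Example 6.17]{NW}.
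\end{example}

\section{Concluding Remarks and Open Questions}\label{sec:Open}

Neither the factor $F$ nor the restriction to cubics can be dropped from Corollary \ref{cor:B}.

\begin{example}
The Lorentzian cubic $F=X^2Y+XY^2$ has Hessian determinant $-4(X^2+XY+Y^2)$, and $X^2+XY+Y^2$ is not Lorentzian. Its product with $F$ is $X^4Y+2X^3Y^2+2X^2Y^3+XY^4$. After division by the binomial coefficients, all four coefficients equal $1/5$, so the product lies on the boundary of the set of Lorentzian quintics.

For the binary Lorentzian quartic $F_0$ of Example \ref{ex:quartic}, the polynomial $-F_0\cdot\det\Hess_1(F_0)$ has coefficients proportional to $(0,2,7,10,11,10,7,2,0)$. It is not Lorentzian, because $(10/56)^2<(7/28)(11/70)$.
\end{example}

In two variables, each higher Hessian determinant by itself has coefficients of one sign when the mixed relations hold; see \cite{MMSW,McD}. In $n$ variables we have proved this only for the products in Theorem \ref{thm:C}.

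\begin{problem}
Suppose that $A_F$ satisfies mixed HRR$_i$ on $U$. Do the nonzero coefficients of $\det\Hess_i(F)$ all have the same sign?
\end{problem}

Theorem \ref{thm:B} gives an explicit test for the mixed relations in all cases, and for the $i$-Lorentzian property when $n\leq2$ or $s(F)\geq i$. It does not describe the remaining $i$-Lorentzian forms. By Theorem \ref{thm:sharp}, they are not characterized by the Hodge-Riemann relations for $A_F$.

\begin{problem}
For $n\geq3$, describe the $i$-Lorentzian forms $F$ with $s(F)<i$.
\end{problem}

\end{document}
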